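# Standard Auslander–Reiten components and the simple connectedness of laura algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite-dimensional algebra over an algebraically closed field. In characteristic different from two, we prove that $\operatorname{ind}A$ modulo its infinite radical is the mesh category of the Auslander–Reiten quiver. In particular, every generalised standard component is standard. In every characteristic, we prove that the connecting component of a laura algebra is standard if the algebra is triangular or has no outer derivations. This removes the standardness hypothesis from the results of Assem, Bustamante and Le Meur: a connected laura algebra satisfies $\mathrm{HH}^1(A)=0$ if and only if it is triangular and has no proper Galois covering.

## 1. Introduction

Throughout, $k$ is an algebraically closed field and $A$ is a basic finite-dimensional $k$-algebra. It is *triangular* if its quiver has no oriented cycle. A component $\Gamma$ of its Auslander–Reiten quiver is *standard* if $\operatorname{ind}\Gamma$ is isomorphic to the mesh category $k(\Gamma)$ by a functor fixing the objects. It is *generalised standard* if $\operatorname{rad}^\infty(X,Y)=0$ for all $X,Y\in\Gamma$.

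Let $\mathcal L_A$ consist of the indecomposable modules all of whose predecessors have projective dimension at most one, and define $\mathcal R_A$ dually. The algebra is *laura* if only finitely many indecomposables lie outside $\mathcal L_A\cup\mathcal R_A$. A connected laura algebra that is tilted or not quasi-tilted has a *connecting component*, which is generalised standard.

### Known results

Assem, Bustamante and Le Meur [ABL] consider a laura algebra whose connecting component $\Gamma$ is **assumed to be standard**. They show that Galois coverings of $\Gamma$ induce Galois coverings of $A$, and that the following conditions are equivalent and force $A$ to be weakly shod:

- (a) $A$ has no proper Galois covering;
- (b) $\mathrm{HH}^1(A)=0$;
- (c) $\Gamma$ is simply connected;
- (d) the orbit graph of $\Gamma$ is a tree.

They ask whether (b) implies standardness, how to recognise standardness, and how to express (b) topologically without it (Problems 2, 3 and 5).

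The equivalence of (b) and (c) was known for representation-finite algebras [BL]. The equivalence of (a) and (b) is known for weakly shod algebras with a connecting component [LM1] and for quasi-tilted algebras (see Section 6).

Standard components are generalised standard [Li]. Skowroński [Sk] asked which generalised standard components fail to be standard; see [CC, §6]. The main known answers are these.

- Finite components are standard if $\operatorname{char}k\ne2$, by Bautista, Gabriel, Roiter and Salmerón [BGRS]. Riedtmann [R2] gave counterexamples in characteristic two.
- Generalised standard stable tubes are standard [SS], and so are generalised standard components with a section [LP].
- In general there is a covering functor from the mesh category of a covering of $\Gamma$ [CLT]. Chust and Coelho [CC] reformulate standardness as "mesh-comparability".

### New results

A *periodic component* of $\Gamma$ is a connected component of the full translation subquiver of $\tau$-periodic vertices.

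**Theorem A.** *Let $\Gamma$ be any Auslander–Reiten component of any finite-dimensional $k$-algebra. Suppose that $\operatorname{char}k\neq2$, or that $\Gamma$ has no finite periodic component of tree class $D_n$ or $E_n$. Then*
$$k(\Gamma)\cong \operatorname{ind}\Gamma/\operatorname{rad}^\infty$$
*by a functor fixing the objects. In particular, $\Gamma$ is standard if it is generalised standard.*

Thus in characteristic different from two, Skowroński's problem has the answer "none". The proof does not use [BGRS], so it also gives a new proof for finite components.

**Theorem B.** *Let $A$ be a connected laura algebra with a non-standard connecting component. Then $\operatorname{char}k=2$, $\mathrm{HH}^1(A)\ne0$, and $eAe\neq ke$ for some primitive idempotent $e$. In particular, $A$ is not triangular.*

Simple connectedness is often defined to include triangularity, so consider also:

- (a′) $A$ is triangular and has no proper Galois covering.

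**Theorem C.** *Let $A$ be any connected laura algebra.*

1. *Conditions (a′) and (b) are equivalent, and imply that $A$ is weakly shod. If $A$ has a connecting component $\Gamma$, they are also equivalent to (c) and to (d).*
2. *If $\operatorname{char}k\ne2$, they are also equivalent to (a).*
3. *If $\operatorname{char}k\ne2$ or $A$ is triangular, every connected Galois covering of a connecting component induces a connected Galois covering of $A$ with the same group.*

The restrictions on the characteristic are necessary. Riedtmann's non-standard algebra in characteristic two satisfies (a), but not (b) or (c) [ABL, Examples 6.4 and 8.3(b)].

These theorems answer Problems 2 and 5 of [ABL] in all characteristics, and Problem 3 outside characteristic two. In characteristic two we obtain necessary conditions for non-standardness, not a classification.

The method is to correct the mesh relations one radical degree at a time, as in deformation theory. The obstructions are twisted traces supported on periodic components. Schedler's computation for preprojective algebras leaves a few possible obstructions in characteristics three and five. We exclude these with the trace theorem of Lenzing and Igusa–Liu–Paquette.

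## 2. Conventions and quoted results

Morphisms and paths are composed from right to left. The quiver $\Gamma$ has $\dim\operatorname{Irr}(Y,X)$ arrows $Y\to X$, where $\operatorname{Irr}=\operatorname{rad}/\operatorname{rad}^2$. It is locally finite. For $\alpha\colon Y\to X$ with $X$ non-projective, $\sigma\alpha\colon\tau X\to Y$ is the paired arrow. On arrows we put $\tau=\sigma^2$. The mesh category is the path category modulo the elements
$$m_X=\sum_{\alpha\colon Y\to X}\alpha\cdot\sigma\alpha .$$

Put $\mathcal A=\operatorname{ind}\Gamma/\operatorname{rad}^\infty$, and let $\mathfrak r^n$ be the image of $\operatorname{rad}^n$. For fixed $X,Y$ we have $\mathfrak r^n(X,Y)=0$ for large $n$.

A *trace* on an algebra is a linear form vanishing on commutators.

For a tree $\Delta$, colour the vertices alternately even and odd. The quiver $\mathbb Z\Delta$ has vertices $(i,\ell)$, where $\ell\in\mathbb Z$ has the parity of $i$. It has arrows $(i,\ell)\to(j,\ell+1)$ for adjacent $i,j$, and $\tau(i,\ell)=(i,\ell-2)$. Its automorphisms have the form
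$$(\varphi,d)\colon(i,\ell)\mapsto(\varphi i,\ell+d),\qquad \varphi\in\operatorname{Aut}\Delta .$$

Let $\Pi=k(\mathbb Z\Delta/\tau)$. This algebra is spanned by walks in $\Delta$, with relations $\sum_j(i,j,i)=0$. Since $\Delta$ is a tree, it is isomorphic to the preprojective algebra, graded by length.

We use four results.

**(F1)** [IT] For an almost split sequence $0\to\tau X\to N\to X\to0$, a module $Z$ and $n\geq1$, the sequence
$$0\to\operatorname{rad}^{n-2}(Z,\tau X)\to\operatorname{rad}^{n-1}(Z,N)\to\operatorname{rad}^n(Z,X)\to0$$
is exact. Here $\operatorname{rad}^j=\operatorname{Hom}$ for $j\le0$. For indecomposable projective $X$, we have $\operatorname{rad}^{n-1}(Z,\operatorname{rad}X)\cong\operatorname{rad}^n(Z,X)$.

**(F2)** [R1, HPR] A periodic component has no multiple arrows. It is isomorphic to $\mathbb Z\Delta/G$, where $\Delta$ is $A_\infty$ or a simply laced Dynkin diagram, and $G$ is generated by some $(\varphi,d)$ with $d\geq1$. The number $d$ is odd only if $\Delta=A_{2m}$ and $\varphi$ is the reflection.

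**(F3)** [ILP, §1] Let $e$ be an idempotent of a finite-dimensional algebra $\Lambda$. If $e\Lambda/e\operatorname{rad}\Lambda$ has finite injective dimension, then every trace on $\Lambda/\Lambda(1-e)\Lambda$ vanishes on the radical. By passing to the opposite algebra, the same holds for finite projective dimension.

**(F4)** [MOV, Sch] Let $\Delta$ be Dynkin.

1. Walks of length at least $h-1$ vanish in $\Pi$, where $h$ is the Coxeter number.
2. View $\Delta$ as a star with centre $c$, whose $j$-th arm has $a_j-1$ vertices other than $c$. Then
$$R:=e_c\Pi e_c=k\langle x_j\rangle\big/\big(x_j^{a_j},\ \textstyle\sum_jx_j\big),$$
where $x_j$ is the closed walk of length two into the $j$-th arm. We write $R_s$ for the part of degree $s$ in the $x_j$.
3. [Sch, Theorem 13.1.1] Over $\mathbb Z$, the positive-degree part of $\Pi/[\Pi,\Pi]$ is finite. Its odd torsion is zero in types $A$ and $D$. In type $E$ it consists of $\mathbb Z/3$ in degree $6$ and, for $E_8$ only, also $\mathbb Z/5$ in degree $10$ and $\mathbb Z/3$ in degree $18$.

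## 3. Reduction to twisted traces

A *frame* is a family $f=(f_\alpha)$ of morphisms in $\mathcal A$, indexed by the arrows, whose classes form bases of the spaces $\operatorname{Irr}(Y,X)$. We evaluate linear combinations of paths on frames. The first lemma extends [BG, 5.1] to arbitrary components.

**Lemma 3.1.** *There is a frame with $m_X(f)\in\mathfrak r^3$ for all non-projective $X$, which induces an isomorphism $k(\Gamma)\cong\operatorname{gr}\mathcal A:=\bigoplus_n\mathfrak r^n/\mathfrak r^{n+1}$.*

*Proof.* An almost split sequence ending at $X$ gives a non-degenerate tensor in $\operatorname{Irr}(Y,X)\otimes\operatorname{Irr}(\tau X,Y)$ for each $Y$. We may multiply all these tensors by one scalar $\lambda_X\ne0$. A basis of either factor determines a dual basis of the other.

We choose bases compatibly along each chain $(Y,X),(\tau X,Y),(\tau Y,\tau X),\dots$. If the chain does not close up, choose one basis and propagate it in both directions.

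A closed chain lies in a periodic component $\mathbb Z\Delta/G$, so its spaces are one-dimensional. Take $\lambda_X$ constant on $\tau$-orbits. There are two cases.

- The chain comes from an edge of $\Delta$ reversed by $G$. Then it has odd length. Going round it changes the coordinate $b$ of a basis vector to $\kappa/b$ for some $\kappa\ne0$. Once the $\lambda_X$ are fixed, we take $b^2=\kappa$.
- The chain joins distinct $\tau$-orbits $u,v$. Then it has even length $2l$, and going round it multiplies $b$ by $\kappa(\lambda_u/\lambda_v)^l$. These chains are the edges of a tree, namely $\Delta/G$ with any reversed edge omitted. So we can choose the $\lambda_u$ successively to make all these factors equal to $1$.

Lift the bases to a frame. Modulo $\operatorname{rad}^2$, each mesh now agrees with an almost split sequence. Hence $m_X(f)\in\mathfrak r^3$, and we obtain a graded functor $k(\Gamma)\to\operatorname{gr}\mathcal A$. For $n\ge1$, the defining relations give an exact sequence
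$$k(\Gamma)_{n-2}(Z,\tau X)\to\bigoplus_{Y\to X}k(\Gamma)_{n-1}(Z,Y)\to k(\Gamma)_n(Z,X)\to0,\tag{1}$$
whose first term is omitted if $X$ is projective. Comparing with (F1) shows, by induction on $n$, that the functor is an isomorphism. ∎

It follows that $k(\Gamma)$ has finite-dimensional morphism spaces and that the first map in (1) is injective.

Fix $L\geq3$. Consider functions $t$ on the set of all paths of length $L$ of the form $\tau X\rightsquigarrow X$, extended linearly. Write such a path as $q\beta$, where $\beta\colon\tau X\to Y$ is its first arrow. The *rotation rule* is
$$t(q\beta)=-t\big((\tau^{-1}\beta)\,q\big),\tag{R}$$
where the right side means $0$ if $Y$ is injective.

**Lemma 3.2.** *If $t$ has finite support and satisfies (R), then every path in its support lies in a periodic component.*

*Proof.* A path $p$ with $t(p)\neq0$ can be rotated indefinitely inside the support. After $jL$ rotations it becomes $\tau^{-j}p$. As the support is finite, all vertices of $p$ are periodic. ∎

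A *twisted trace of length $L$* on a periodic component $C$ is a function on the paths $\tau X\rightsquigarrow X$ of length $L$ in $C$ that satisfies (R) and vanishes on the mesh ideal of $C$.

**Proposition 3.3.** *Let $L\ge3$, and let $f$ be a frame as in Lemma 3.1 with all $m_X(f)\in\mathfrak r^L$. Suppose that no periodic component has a non-zero twisted trace of length $L$. Then the $f_\alpha$ can be changed by elements of $\mathfrak r^{L-1}$ so that all $m_X(f)\in\mathfrak r^{L+1}$.*

*If there is no non-zero twisted trace of any length $L\geq3$, then $k(\Gamma)\cong\mathcal A$.*

*Proof.* Consider the linear map
$$\prod_{\alpha\colon Y\to X}k(\Gamma)_{L-1}(Y,X)\longrightarrow\prod_Xk(\Gamma)_L(\tau X,X),\qquad u\mapsto\Big(\sum_{\alpha\colon Y\to X}(u_\alpha\,\sigma\alpha+\alpha\,u_{\sigma\alpha})\Big)_X.\tag{2}$$
All factors are finite-dimensional, and each output coordinate involves only finitely many input coordinates. So (2) is the transpose of a map between the direct sums of the dual spaces. It is therefore surjective unless a non-zero finitely supported linear form $t$ annihilates its image.

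Taking $u$ to be a single path in a single coordinate shows that such a $t$ satisfies (R). By Lemma 3.2, it is supported on paths inside periodic components. For $X$ in such a component $C$, the relation $m_X$ differs from the mesh relation of $C$ only by paths leaving $C$. Thus $t$ restricts to a twisted trace on each $C$, and so $t=0$.

Hence (2) is surjective. Choose $u$ mapping to the classes of the $-m_X(f)$, and add lifts of the $u_\alpha$ to the $f_\alpha$. The terms quadratic in $u$ lie in $\mathfrak r^{2L-2}\subseteq\mathfrak r^{L+1}$. This proves the first claim.

If this can be done for every $L$, each $f_\alpha$ eventually stabilises, because $\mathfrak r^n(Y,X)=0$ for large $n$. The limit frame satisfies all mesh relations. The resulting functor $k(\Gamma)\to\mathcal A$ is an isomorphism on associated graded categories, hence an isomorphism. ∎

## 4. Twisted traces on periodic components

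The next lemma restricts which translation quivers can occur as periodic components.

**Lemma 4.1.** *If $C$ is a finite periodic component of $\Gamma$, then every trace on the algebra $k(C)$ vanishes in positive degrees.*

*Proof.* Let $V$ be the finite set consisting of $C$ and its neighbours. Put $\Lambda=\bigoplus_{X,Y\in V}k(\Gamma)(X,Y)$, and let $e$ be the idempotent of $C$. The sequences (1) are short exact, so the simple $\Lambda$-modules at vertices of $C$ have projective dimension at most two. A path leaving $C$ passes through $V\setminus C$, so $\Lambda/\Lambda(1-e)\Lambda=k(C)$. Apply (F3). ∎

**Proposition 4.2.** *If a periodic component $C=\mathbb Z\Delta/G$ of $\Gamma$ has a non-zero twisted trace of length $L\geq3$, then $\operatorname{char}k=2$ and $\Delta$ has type $D_n$ or $E_n$.*

*Proof.* Let $t\ne0$ be such a twisted trace. Lifting a path in its support shows that $G$ contains an element $\gamma=(\psi,L-2)$, which is unique.

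View $t$ as a function $t_\ell(w)$ of a starting level $\ell$ and a walk $w=(i_0,\dots,i_L)$ with $i_L=\psi i_0$. Each $t_\ell$ respects the relations of $\Pi$. The rule (R) becomes
$$t_\ell(i_0,\dots,i_L)=-t_{\ell+1}(i_1,\dots,i_L,\psi i_1).\tag{3}$$
Applying (3) $L$ times and using invariance under $\gamma$ gives
$$t_{\ell+2}(w)=(-1)^Lt_\ell(w).\tag{4}$$
We exclude all cases other than those in the statement.

**Step 1: $\Delta=A_n$, $\psi\ne1$ and $\operatorname{char}k=2$.** By (F4.1), $L\leq n-1$. For the generator $(\varphi,d)$ of $G$, the map $\varphi$ is the reflection and $d\le L-2<n-1$.

A closed path of length $d$ in $C$ gives a walk from some $i$ to $n+1-i$. Such paths exist, as one sees by zigzagging in the middle of $\Delta$. They are too short to visit an end of $\Delta$, so every mesh relation occurring in one has two terms. Assigning the value $1$ to each closed path of length $d$ therefore defines a trace on $k(C)$. This contradicts Lemma 4.1.

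**Step 2: $L$ is odd and $\operatorname{char}k\ne2$.** Here $\Delta=A_{2m}$ and $\psi$ is the reflection. Every walk under consideration can be rotated to run from $m$ to $m+1$. In $\Pi$ it then equals, up to sign, the zigzag $w=(m,m+1,m,\dots,m+1)$. Two rotations give $t_\ell(w)=t_{\ell+2}(w)$. By (4), $t=0$, a contradiction.

**Step 3: reduction for even length.** We may now assume $L=2s$ with $s\geq2$. By (4), the value $t'(w)=(-1)^\ell t_\ell(w)$ is independent of $\ell$. It is invariant under the rotation in (3). We claim:

> (∗) Let $1,\dots,i$ be consecutive vertices of $\Delta$, all fixed by $\psi$, such that $1$ is a leaf and $2,\dots,i-1$ have valency two. Then $t'$ vanishes on closed walks within these vertices.

Use induction on $i$; for $i=1$ there are no such walks. A walk visiting $i$ can be rotated to start there. It then equals $\pm(i,i-1,i)^s$ in $\Pi$. One more rotation gives $\pm(i-1,i,i-1)^s$. This is zero if $i=2$, and equals $\pm(i-1,i-2,i-1)^s$ otherwise. The claim follows.

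In particular, (∗) excludes $A_\infty$, and it excludes $A_n$ when $\psi=1$. Together with Step 1, this finishes characteristic two. From now on $\operatorname{char}k\neq2$ and $\Delta$ is Dynkin.

**Step 4: $\psi\ne1$.** Let $c$ be the branch vertex, or the middle vertex in type $A$. It is fixed by $\psi$. A walk from $i$ to $\psi i$ avoiding $c$ lies in a fixed arm, so (∗) applies to it. Every other walk can be rotated to start at $c$. Hence $t'$ is determined by its restriction to $R_s$, where
$$t'(wv)=t'(\psi(v)w)\qquad(v\in R_1,\ w\in R_{s-1}).$$
Also $t'(z^s)=0$ by (∗), whenever $z$ is the generator of a fixed arm. There are four cases.

*Type $A_{2m+1}$.* The algebra $R$ is generated by one element $x$, and $\psi x=-x$. So $t'(x^s)=-t'(x^s)=0$.

*Type $D_n$, with $\psi$ of order two.* Here $\psi$ exchanges $x$ and $y$, we have $x^2=y^2=0$, and $z=-x-y$. The space $R_s$ is spanned by the two alternating words in $x,y$. If $s$ is even, rotating either word gives zero. If $s$ is odd, rotation exchanges the two words, and their sum is $-z^s$. In both cases $t'=0$.

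*Type $D_4$, with $\psi$ of order three.* Here $R$ is an exterior algebra on two generators, so $s=2$. The space $R_2$ is spanned by $\psi(x)x$, and $t'(\psi(x)x)=t'(\psi(x)^2)=0$.

*Type $E_6$.* Here $\psi$ exchanges $x$ and $y$, we have $x^3=y^3=z^2=0$, and $s\le5$ by (F4.1). Put $u=x-y$. Then $u$ and $z$ generate $R$, and $(u\pm z)^3=0$ gives
$$u^3=-zuz,\qquad u^2z+uzu+zu^2=0.$$
Rotating a letter $u$ changes the sign of $t'$, and rotating a letter $z$ does not. So $t'$ vanishes on $u^s$, on words with an odd number of letters $u$, and on words with two cyclically adjacent letters $z$. Up to rotation, only $u^2z$, $uzuz$ and $u^4z$ remain.

- The second relation gives $(1-1+1)\,t'(u^2z)=0$.
- Two rotations give $t'(uzuz)=-t'(uzuz)$.
- The word $u^4z=-zuzuz$ has two cyclically adjacent letters $z$.

Thus $t'=0$ in all four cases, a contradiction.

**Step 5: $\psi=1$.** Now $t'$ is a non-zero trace of degree $2s$ on $\Pi$, and $\tau^{s-1}\in G$. The formation of $\Pi/[\Pi,\Pi]$ commutes with base change. So by (F4.3), either $\Delta$ has type $E$ and $s=3$, or $\Delta=E_8$ and $s\in\{5,9\}$. The possibilities for $G$ are:

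- (i) $G=\langle\tau\rangle$;
- (ii) $G=\langle\tau^r\rangle$, where $r=2$, or $\Delta=E_8$ and $r\in\{4,8\}$;
- (iii) $\Delta=E_6$ and $G=\langle(\varphi,2)\rangle$ with $\varphi\ne1$. In this case put $r=2$.

In case (i) we have $k(C)=\Pi$, and $t'$ itself contradicts Lemma 4.1. In the other cases we construct a different trace on $k(C)$.

Let $c$ be the branch vertex, coloured even. We first find a non-zero linear form $\theta$ on $R_r$ such that
$$\theta(wv)=-\theta(vw)\qquad(v\in R_1,\ w\in R_{r-1}).\tag{5}$$
We define it on words in two generators $x,y$, giving the value zero to all words not mentioned.

For $r=2$, put $\theta(xy)=1$ and $\theta(yx)=-1$. This kills $x^2$, $y^2$ and $(x+y)^2$, so it is well defined. In case (iii), take $x,y$ to be the generators exchanged by $\varphi$, so that $\theta\varphi=-\theta$.

For $E_8$, write $R=k\langle x,y\rangle/(x^2,y^3,(x+y)^5)$. If $r=4$, put $\theta(xyxy)=1$ and $\theta(yxyx)=-1$.

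If $r=8$, put $\theta((xy)^4)=1$ and $\theta((yx)^4)=-1$. Give the successive cyclic shifts of $xyxyyxyy$ the following values.

| shift | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| first three letters | $xyx$ | $yxy$ | $xyy$ | $yyx$ | $yxy$ | $xyy$ | $yyx$ | $yxy$ |
| $\theta$ | $-1$ | $1$ | $-1$ | $1$ | $-1$ | $1$ | $-1$ | $1$ |

This form satisfies (5) and kills all words containing $x^2$ or $y^3$. For each word $w$ of length three, the values on the words beginning with $w$ sum to zero. That is, $\theta(w(x+y)^5)=0$. By (5), $\theta$ is well defined on $R_8$.

Now define a function $\Theta$ on closed paths of length $2r$ in $C$. If the path avoids the $\tau$-orbit of $c$, its value is zero. Otherwise, rotate it to start at the image of some $(c,2j)$, let $w\in R_r$ be its walk, and assign the value $(-1)^j\theta(w)$.

This value is independent of the lift, because $r$ is even and, in case (iii), $\theta\varphi=-\theta$. It is independent of the rotation by (5). So $\Theta$ is a non-zero trace on the path algebra of $C$.

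It remains to check that $\Theta(qm)=0$ for a path $q$ and a mesh relation $m$ of $C$. If $q$ meets the orbit of $c$, rotate all terms to start at that same point of $q$. The resulting sum is zero in $R$. If $q$ does not meet that orbit, every term stays within one arm together with $c$. Its value is then $0$ or $\pm\theta(x_j^r)$, and the latter is zero by (5).

Thus $\Theta$ is a non-zero trace of positive degree on $k(C)$. This contradicts Lemma 4.1. ∎

**Proof of Theorem A.** Combine Propositions 3.3 and 4.2. ∎

When $\Gamma$ is generalised standard, the resulting isomorphism sends each mesh to a source map and a sink map with zero composite. These form an almost split sequence, so $\Gamma$ is also standard in the sense of [ABL].

## 5. Non-standard components have outer derivations

A *derivation* of a linear category is a family of linear endomorphisms of its morphism spaces satisfying the Leibniz rule. It is *inner* if there are endomorphisms $v_X$ such that it sends each $f\colon X\to Y$ to $v_Yf-fv_X$.

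**Proposition 5.1.** *Let $\Gamma$ be generalised standard but not standard. Then there are a finite periodic component $C$ of type $D$ or $E$ and a derivation $D$ of $\mathcal A=\operatorname{ind}\Gamma$ such that:*

1. *$D(\mathfrak r^n)\subseteq\mathfrak r^{n+1}$ for all $n\geq0$;*
2. *every value of $D$ factors through $\operatorname{add}C$;*
3. *the restriction of $D$ to the full subcategory on $C$ is not inner.*

*Proof.* By Proposition 3.3, there is a least $L\geq3$ such that some periodic component $C$ has a non-zero twisted trace $t$ of length $L$. By Proposition 4.2, $C$ is finite of type $D$ or $E$. By minimality of $L$, there is a frame satisfying relations
$$\rho_X=m_X+w_X,$$
where each $w_X$ is a linear combination of paths of length at least $L$.

By Lemma 3.1, the lowest-degree term of any relation of $\mathcal A$ lies in the mesh ideal. So the $\rho_X$ generate all relations modulo paths of arbitrarily large length.

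Given $u_\alpha\in\mathfrak r^2$ parallel to each arrow $\alpha$, define $\partial_u$ on paths by the Leibniz rule, with $\partial_u\alpha=u_\alpha$. It induces a derivation of $\mathcal A$ exactly when all $\partial_u\rho_X$ vanish. That derivation then satisfies (1).

**Step 1: an outer derivation of a quotient.** Let $B$ be the quotient of $\mathcal A$ by the morphisms factoring through $\operatorname{add}(\Gamma\setminus C)$. View it as a finite-dimensional algebra with radical $J$. It has the analogous presentation by the quiver $C$ and the relations $\bar\rho_X$, obtained by deleting all paths that leave $C$.

For $X,Z\in C$, the almost split sequence ending at $X$ induces exact sequences
$$B(Z,\tau X)\to\bigoplus_{Y\to X}B(Z,Y)\to J(Z,X)\to0,$$
$$B(X,Z)\to\bigoplus_{Y\to X}B(Y,Z)\to J(\tau X,Z)\to0.$$
Exactness survives in the quotient because maps $W\to X$ and $\tau X\to W$, with $W\in\operatorname{add}(\Gamma\setminus C)$, factor through the middle term.

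The first sequence begins a projective resolution of the simple $B$-module $S_X$. The second then says that $\operatorname{Ext}^1_B(S_X,B)=0$. Hence $B$ is self-injective, and its left and right socles agree. It follows that
$$K_X=\{v\in J(X,X):vJ=0\}$$
is contained in the centre of $B$. Put
$$K=\bigoplus_XK_X,\quad V^0=\bigoplus_XJ(X,X),\quad V^1=\bigoplus_{Y\to X}J^2(Y,X),\quad V^2=\bigoplus_XJ^3(\tau X,X).$$

For $Z=X$, the second sequence restricts to a complex
$$J(X,X)\to\bigoplus_{Y\to X}J^2(Y,X)\to J^3(\tau X,X).$$
Its first map has kernel $K_X$, and its second map is onto. Summing over $X$ gives
$$\dim V^1-\dim V^2\ \geq\ \dim V^0-\dim K.\tag{6}$$

The derivations of $B$ sending arrows into $J^2$ form the kernel of
$$\partial\colon V^1\to V^2,\qquad u\mapsto(\partial_u\bar\rho_X)_X.$$
We claim that $\partial$ is not onto. Represent an element of $V^2$ by paths of length at least three, and apply $t$ to the part of length $L$.

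This is well defined. In a relation with no quadratic term, the $\bar\rho_X$ themselves have coefficient zero. For every proper multiple $a\bar\rho_Xb$, the part of length $L$ lies in the mesh ideal. We thus obtain a non-zero linear form on $V^2$. It kills the image of $\partial$ by (R), since $\partial_uw_X$ involves only paths of length greater than $L$.

By (6), we conclude that $\dim\ker\partial>\dim V^0-\dim K$. If an inner derivation $\operatorname{ad}v$ sends arrows into $J^2$, the scalar parts of the $v_X$ all agree, so we may take $v\in V^0$. Since $K$ is central, these inner derivations span a space of dimension at most $\dim V^0-\dim K$. So some $\bar u\in\ker\partial$ is not inner.

**Step 2: lifting.** For $\alpha$ in $C$, lift $\bar u_\alpha$ to a combination $u_\alpha$ of paths in $C$ of length at least two. Put $u_\alpha=0$ for all other arrows.

Call a path *mixed* if it has vertices both inside and outside $C$. Let $I_n$ be the span in $\mathcal A$ of the mixed paths of length at least $n$.

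We have $\partial_u\rho_X\in I_3$ for every $X$. This is clear for $X\notin C$. For $X\in C$, the element vanishes in $B$, so it is a combination of mixed paths. It lies in $\mathfrak r^3$, so the quadratic part of this combination is a multiple of $m_X$. That multiple is zero, because $m_X$ contains a path inside $C$.

Suppose that all $\partial_u\rho_X$ lie in $I_n$, where $n\geq3$. Use formula (2) in the path category, with mixed paths of length $n-1$ in the source and of length $n$ in the target. A path $q\beta\colon\tau X\rightsquigarrow X$ is mixed exactly when $q$ is, and the same holds for its rotation. So a finitely supported form annihilating the image, extended by zero to unmixed paths, satisfies (R). It vanishes by Lemma 3.2. As in Proposition 3.3, the map is therefore onto.

We can thus change the $u_\alpha$ by combinations of mixed paths of length $n-1$ so as to cancel the length-$n$ parts of all $\partial_u\rho_X$. This changes $\partial_uw_X$ only by an element of $I_{n+1}$. After the change, all $\partial_u\rho_X$ lie in $I_{n+1}$.

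Each $u_\alpha$ eventually stabilises, and the limit defines a derivation $D$ satisfying (1). Every path used meets $C$, which gives (2). Finally $D$ induces $\bar u$ on $B$, which gives (3). ∎

## 6. Laura algebras

Let $A$ be a connected laura algebra that is not quasi-tilted, with connecting component $\Gamma$. Let $E$ be the sum of the indecomposable Ext-injectives of $\operatorname{add}\mathcal L_A$. Let $F$ be the sum of the indecomposable projectives outside $\mathcal L_A$. We use the following facts and their duals ([AC, ACT]; see also [ABL, §6]):

- $\Gamma$ is generalised standard;
- every indecomposable outside $\Gamma$ lies in $\mathcal L_A\cup\mathcal R_A$;
- $T=E\oplus F$ is a tilting module in $\operatorname{add}\Gamma$.

Let $\mathcal T=\{X:\operatorname{Ext}^1_A(T,X)=0\}$ be the associated torsion class. It contains every indecomposable $X\notin\mathcal L_A$, since $\operatorname{Hom}_A(X,\tau E)=0$.

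**Lemma 6.1.** *Every $M\in\mathcal L_A$ has an exact sequence $0\to M\xrightarrow{i}E^0\xrightarrow{p}E^1\to0$ with $E^0,E^1\in\operatorname{add}E$.*

*Proof.* Take a universal extension of this form with $E^1\in\operatorname{add}E$ and $\operatorname{Ext}^1_A(E,E^0)=0$. Then $E^0\in\mathcal T$.

Since $\operatorname{pd}M\le1$, the space $\operatorname{Hom}_A(E,\tau M)$ is dual to $\operatorname{Ext}^1_A(M,E)=0$. Also $\operatorname{Hom}_A(F,\mathcal L_A)=0$. So $\tau M$ is torsion-free, and $\operatorname{Ext}^1_A(M,\mathcal T)=0$.

Thus $E^0$ is Ext-projective in $\mathcal T$, so it lies in $\operatorname{add}T$. As $\operatorname{Hom}_A(F,E^0)=0$, it lies in $\operatorname{add}E$. ∎

For a derivation $\delta$ of $A$, a *$\delta$-connection* on a right module $M$ is a $k$-linear map $\nabla\colon M\to M$ with
$$\nabla(xa)=\nabla(x)a+x\delta(a).$$

**Lemma 6.2.** *For every derivation $D$ of $\operatorname{ind}\Gamma$, there are a derivation $\delta$ of $A$ and $\delta$-connections $\nabla_X$ on all $X\in\Gamma$ such that*
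$$D(f)=\nabla_Yf-f\nabla_X\qquad\text{for all }f\colon X\to Y.\tag{7}$$

*Proof.* Extend $D$ entrywise to direct sums. Let $\mathcal G=\operatorname{add}(\Gamma\cap\mathcal T)$, and let $U$ be the forgetful functor from $\mathcal G$ to vector spaces. An exact sequence $0\to A\to T^0\to T^1\to0$ with $T^j\in\operatorname{add}T$ gives a projective resolution of functors
$$0\to\mathcal G(T^1,-)\to\mathcal G(T^0,-)\to U\to0.$$
By Yoneda's lemma, applying $\operatorname{Hom}(-,U)$ recovers the map $T^0\to T^1$. Hence $\operatorname{Ext}^1(U,U)=0$. Moreover, each endomorphism of $U$ is right multiplication $\mu_a$ by a unique $a\in A$.

The rule $f\mapsto\begin{pmatrix}f&0\\D(f)&f\end{pmatrix}$ defines a self-extension of $U$. A splitting gives linear maps $\nabla_X$ satisfying (7) on $\mathcal G$. Since each $D(f)$ is $A$-linear, the commutators $[\nabla_X,\mu_a]$ form an endomorphism of $U$. Write it as $\mu_{\delta(a)}$. Then $\delta$ is a derivation and the $\nabla_X$ are $\delta$-connections.

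Now let $M\in\Gamma\setminus\mathcal T$. Then $M\in\mathcal L_A$, and we choose $i,p$ as in Lemma 6.1. Since
$$p(\nabla_{E^0}i-D(i))=-D(pi)=0,$$
the equation $i\nabla_M=\nabla_{E^0}i-D(i)$ defines a $\delta$-connection on $M$, and (7) holds for $i$.

Every map from $M$ to an object of $\mathcal G$ factors through $i$. So (7) holds for all maps with target in $\mathcal G$. For a map $f$ with target $M$, it holds for $if$ and for $i$. As $i$ is injective, it holds for $f$. ∎

For $b\in A$, replacing every $\nabla_X$ by $\nabla_X-\mu_b$ preserves (7). It changes $\delta$ by an inner derivation, and every inner derivation arises in this way.

**Proof of Theorem B.** Connecting components of tilted algebras are standard [ABL, §5], so $A$ is not quasi-tilted. Theorem A gives $\operatorname{char}k=2$. Take $C$ and $D$ from Proposition 5.1, and $\delta$ and $\nabla$ from Lemma 6.2.

If $\delta$ were inner, we could assume $\delta=0$. Then all $\nabla_X$ would be $A$-linear, and $D$ would be inner. Hence $\mathrm{HH}^1(A)\ne0$.

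Let $e_1,\dots,e_n$ be a complete set of primitive orthogonal idempotents. Suppose, for a contradiction, that $e_iAe_i=ke_i$ for all $i$. After changing $\delta$ by an inner derivation, we may assume $\delta(e_i)=0$ for all $i$.

*First, $C$ is disjoint from $\mathcal L_A\cup\mathcal R_A$.* Since $\Gamma$ contains a projective module, $C$ has a non-periodic neighbour. The $\tau$-orbit of this neighbour consists of neighbours of the finite set $C$, so it is finite. It therefore contains an injective $I$ with an arrow $I\to\tau X$ for some $X\in C$. This gives $\operatorname{pd}X\geq2$. Every vertex of $C$ is a successor of $X$, so $C\cap\mathcal L_A=\varnothing$. The statement for $\mathcal R_A$ is dual.

*Second, every indecomposable module has a $\delta$-connection.* This is known for modules in $\Gamma$. For $M\in\mathcal L_A$, write $M=\ker p$ as in Lemma 6.1. The map $D(p)$ factors through $\operatorname{add}C$, and $\operatorname{Hom}_A(C,\mathcal L_A)=0$. So $D(p)=0$, and $\nabla_{E^0}$ restricts to $M$. Dually, a module in $\mathcal R_A$ is the cokernel of a map in $\operatorname{add}(\Gamma\cap\mathcal R_A)$. This map is killed by $D$, so the cokernel inherits a connection.

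*Third, $\delta$ is diagonalisable.* Let $u\in e_iAe_j$ with $i\ne j$. Choose a connection $\nabla$ on the indecomposable module $M=e_iA/uA$, and let $x$ be the class of $e_i$. Then $\nabla(x)\in Me_i=kx$, so
$$0=\nabla(xu)=x\delta(u).$$
Hence $\delta(u)\in uAe_j=ue_jAe_j=ku$.

Finally, let $M=\bigoplus_{X\in C}X$, and take the Jordan decomposition $\nabla_M=\nabla_s+\nabla_n$. The semisimple and nilpotent parts of $\operatorname{ad}\nabla_M$ on $\operatorname{End}_k(M)$ are $\operatorname{ad}\nabla_s$ and $\operatorname{ad}\nabla_n$. The same holds on every invariant subspace.

On the image of $A$, the operator $\operatorname{ad}\nabla_M$ is induced by $\delta$, so it is semisimple. Hence $\nabla_n$ is $A$-linear. On $\operatorname{End}_A(M)$, the operator equals $D$, which is nilpotent by Proposition 5.1(1). So $D=\operatorname{ad}\nabla_n$ there. As $\nabla_n$ preserves each summand $X$, this contradicts Proposition 5.1(3). ∎

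**Proof of Theorem C.** Suppose first that $A$ has a connecting component $\Gamma$. Conditions (c) and (d) are always equivalent [BG, 4.2].

If $\Gamma$ is standard, then (a)–(d) are equivalent and imply that $A$ is weakly shod, by [ABL, Theorem 2]. Weakly shod algebras are triangular [CL], so these conditions are also equivalent to (a′).

If $\Gamma$ is not standard, Theorem B shows that $\operatorname{char}k=2$ and that (a′) and (b) both fail. By Theorem A, $\Gamma$ has a periodic component. This gives a loop in its orbit graph, so (c) and (d) fail too.

This proves parts 1 and 2 when there is a connecting component. Under the hypotheses of part 3, $\Gamma$ is standard by Theorem B, and [ABL, Theorem 7.1] gives the covering.

The remaining algebras are quasi-tilted, hence weakly shod and triangular. For them the equivalence of (a) and (b) follows from the literature. By [H], such an algebra is derived equivalent to a hereditary algebra or to a weighted projective line. Le Meur [LM2] proves the equivalence in the first case, and in the second case provided that the tilting graph is connected. That graph is connected by [BKL, FG]. ∎
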